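# Replacing the type-II branch in a one-dimensional Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diagonalization for 10 and 16 dipolar atoms on a ring has shown that the lowest state of a given momentum can be tuned from a type-II excitation into a roton. We determine, for any number of atoms $N$, when the whole branch can be replaced by type-I states. Our main result holds for arbitrary bounded interactions. If the lowest states with momenta $1,\dots,M\le N$ each carry a fraction $z$ of the $f$-sum rule, then $M^3\le C(1+T/z^7)$, where $T$ is the ground-state kinetic energy and $C$ is universal. The power of $M$ is optimal. For large $N$, complete replacement therefore requires a finite fraction of the Tonks–Girardeau kinetic energy and cannot occur at weak coupling. We also prove that it does occur, for every $N$, at sufficiently strong dipolar repulsion.

## I. Introduction

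Landau accounted for the properties of superfluid helium by a branch of excitations with a local minimum, the roton [1]. Feynman described this branch by a single density wave imprinted on the exact ground state [2]. Pitaevskii then showed that the branch ends where it can decay into two excitations [3]. Sum rules and uncertainty relations later gave general inequalities for the excitation energies and the momentum distribution of Bose fluids [4,5].

Rotons were also predicted [6] and observed [7] in dipolar gases. In one dimension they have a competitor. The Lieb–Liniger gas has a type-I branch, related to Bogoliubov quasiparticles, and a type-II branch, related to solitons [8]. It is the type-II branch that supplies the yrast states, that is, the lowest states at fixed total momentum $K$.

Ołdziejewski, Górecki, Pawłowski and Rzążewski [9] found numerically that dipolar and short-range forces together can reverse this order. They obtained a roton-like yrast state at $K=2$ for $N=16$ and at $K=3$ for $N=10$. They asked whether the type-I branch can take over the entire yrast line.

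Existing theory treats limiting cases. For positive-definite potentials in the mean-field limit, the yrast energy at fixed $K$ is the smallest sum of Bogoliubov energies with total momentum $K$ [10,11]; see also [12]. These theorems do not resolve individual levels at $K\sim N$. For strong long-range repulsion, the low excitations have been studied by Monte Carlo methods [13] and described as phonons of a Wigner crystal [14].

The aim of this work is to answer the question of Ref. [9] without assuming condensation, weak coupling or a particular potential. We bound the number of type-I yrast states by the cube root of the kinetic energy. We then show that this power is attained in a condensed gas, and that strong dipolar repulsion converts the whole branch.

## II. Model

We consider $N\ge2$ bosons on a ring in the box units of Ref. [9], in which $\hbar=m=1$ and the circumference is $2\pi$:

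$$H=-\tfrac12\sum_j\partial_j^2+\mathcal V(x_1,\dots,x_N).\tag{1}$$

The potential $\mathcal V$ is real, bounded, symmetric and invariant under common translations. It may have any sign and strength, and it may depend on $N$.

The dipolar model of Ref. [9] is the case $\mathcal V=\sum_{i<j}U(x_i-x_j)$ with

$$U(x)=\sum_{n\in\mathbb Z}\Big[A_{\rm dd}\,h\Big(\frac{x+2\pi n}{l_\perp}\Big)+A_{\rm sr}\,e^{-(x+2\pi n)^2/2r^2}\Big],\qquad h(q)=\frac32\int_0^\infty t^2e^{-|q|t-t^2/2}\,dt.\tag{2}$$

Evaluating the integral gives the error-function form of $h$ used there.

The ground state $\Psi_0$ is unique, strictly positive and continuously differentiable. We write $\langle\cdot\rangle$ for the average with weight $\Psi_0^2$, and set $(f,f')=\langle\bar ff'\rangle$ and $\|f\|^2=(f,f)$. On states $f\Psi_0$, the excitation energy acts on $f$ as

$$\mathcal L=-\tfrac12\Delta-b\cdot\nabla,\qquad b=\frac{\nabla\Psi_0}{\Psi_0},\qquad (f,\mathcal Lf')=\tfrac12(\nabla f,\nabla f').\tag{3}$$

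The total kinetic energy of the ground state is $T=\frac12\langle|b|^2\rangle$.

For $K\ge1$, let $f_{K,i}$ be the orthonormal symmetric eigenfunctions of $\mathcal L$ with momentum $K$, and let $E_{K,0}\le E_{K,1}\le\dots$ be their energies. The yrast energy $E_K=E_{K,0}$ satisfies

$$E_K\|f\|^2\le\tfrac12\|\nabla f\|^2\tag{4}$$

for every symmetric $f$ of momentum $K$.

We need a definition of a type-I state that is meaningful at any coupling. Put $\rho_K=\sum_je^{iKx_j}$ and $e_K=K^2/2$. The Feynman state $\rho_K\Psi_0$ is the $W$ state in the ideal gas and the one-quasiparticle state in Bogoliubov theory. These are the two states used in Ref. [9] to recognize the roton. We therefore use the oscillator strengths

$$F_{K,i}=\frac{E_{K,i}\,|(f_{K,i},\rho_K)|^2}{Ne_K},\qquad\sum_iF_{K,i}=1.\tag{5}$$

The sum rule follows from $|\nabla\rho_K|^2=NK^2$. We measure the type-I character of the yrast state by $F_K=F_{K,0}$. If the yrast level is degenerate, we choose the basis so that $f_{K,0}$ carries all of its strength.

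The structure factor is $S_K=\|\rho_K\|^2/N=\sum_iF_{K,i}\,e_K/E_{K,i}$. In terms of the softening factor $s_K=e_K/E_K$, this gives

$$F_Ks_K\le S_K\le s_K,\qquad(1-F_K)\Big(1-\frac{E_K}{E_{K,1}}\Big)\le1-\frac{S_K}{s_K}.\tag{6}$$

The fidelity of the yrast state with the Feynman state is $F_Ks_K/S_K$, which is at least $F_K$. In the ideal gas, the yrast states with $2\le K\le N$ are Dicke states, with $K$ atoms of unit momentum, and they have $F_K=0$.

Finally, let $G$ be the maximum of the pair distribution $g(x)=2\pi\langle\delta(x_1-x_2-x)\rangle$. The mean of $g$ is one, and $\int|g'|\,dx\le4\pi\langle|b_1|\rangle$. Hence

$$1\le G\le1+2\pi\sqrt{2T/N}.\tag{7}$$

## III. Results

Our main result is the following.

**Theorem.** *There is a universal constant $C$ such that, for every $N$, every $\mathcal V$ and every $0<z\le1$:*

*(a) If $F_K\ge z$ for all $1\le K\le M$, where $M\le N$, then*

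$$M^3\le C\,(1+z^{-7}T).\tag{8}$$

*(b) The number of momenta $1\le K\le N$ with $F_K\ge z$, consecutive or not, is at most $C\,(1+z^{-2}GT)^{1/3}$.*

The proof is in Appendix A. Its mechanism is that moving the strength of a density mode away from the free energy $e_K$ costs kinetic energy. If two modes near $K/2$ stay near their free energies, exciting both gives a state of energy about $e_K/2$. A type-I yrast state at $K$ therefore requires at least one of the three modes to be shifted.

By the umklapp symmetry, the yrast line is determined by $K\le N/2$. Taking $M=\lfloor N/2\rfloor$ in (8), complete replacement for large $N$ requires

$$T\ge c\,z^7N^3\tag{9}$$

with a universal $c>0$. For comparison, the Tonks–Girardeau gas has $T=N(N^2-1)/24$.

We next consider weak and strong interactions in turn.

**Weak interactions.** A constant trial function gives $T\le\overline{\mathcal V}-\inf\mathcal V$, where the bar denotes the uniform average. Complete replacement is thus impossible for large $N$ whenever this interaction scale per atom is small compared with the Fermi energy $N^2/8$.

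In particular, take the limit $N\to\infty$ at fixed $NU$, which is considered in Ref. [9]. Then $T=O(N)$ for either sign of $A_{\rm sr}$, and $G=O(1)$ by (7). Part (b) shows that only $O(N^{1/3})$ yrast states can have $F_K\ge z$.

A condensed gas can still have an arbitrarily long type-I segment. Appendix B derives the following from Seiringer's theorem [10].

**Proposition 1.** *Let $\mathcal V=(N-1)^{-1}\sum_{i<j}U(x_i-x_j)$, where $U(x)=\sum_kU_ke^{ikx}$ has summable coefficients $U_k=U_{-k}\ge0$, with $U_k>0$ for $1\le k\le M$. Suppose that $\epsilon_k=\sqrt{e_k(e_k+2U_k)}$ is nondecreasing for $k\ge1$, and that $\epsilon_k/k$ is strictly decreasing for $1\le k\le M$. Then, as $N\to\infty$,*

$$F_K\to1\quad(1\le K\le M),\qquad T\to\sum_{k\ge1}\frac{(\epsilon_k-e_k)^2}{2\epsilon_k}.\tag{10}$$

The mean number of atoms outside the condensate is at most $2T$, so the condensate fraction tends to one.

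For the potential (2) with $A_{\rm sr}=0$,

$$U_k\propto A_{\rm dd}\int_0^\infty\frac{t^3e^{-t^2/2}}{t^2+k^2l_\perp^2}\,dt .$$

Thus $U_k$ strictly decreases and $k^2U_k$ increases. Since $(\epsilon_k/k)^2=k^2/4+U_k$, the hypotheses hold for any given $M$ once $A_{\rm dd}$ is large.

To test the exponent in the theorem, take $U_k=(1+\eta)(M^2-k^2)/4+\eta$ for $|k|\le M$, and $U_k=0$ otherwise. The hypotheses hold for small $\eta>0$. As $\eta\to0$ we have $\epsilon_k\to Mk/2$ for $k\le M$, and the kinetic energy in (10) tends to

$$\sum_{k=1}^M\frac{k(M-k)^2}{4M}=\frac{M(M^2-1)}{48}.\tag{11}$$

The cube root is therefore optimal in both parts of the theorem.

**Strong interactions.** When enough kinetic energy is available, complete replacement does occur. The following is proved in Appendix C.

**Proposition 2.** *Let $U$ be even, continuous and $2\pi$-periodic, and smooth with $U''>0$ on $(0,2\pi)$. Fix $N$, let $\mathcal V=\lambda\sum_{i<j}U(x_i-x_j)$, and put $\theta_m=2\pi m/N$. As $\lambda\to\infty$, for all $1\le K\le N-1$,*

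$$F_K\to1,\qquad\frac{E_K}{\sqrt\lambda}\to\omega_K,\qquad\omega_K^2=\sum_{m=1}^{N-1}U''(\theta_m)\,(1-\cos K\theta_m).\tag{12}$$

The integral in (2) shows that $h''>0$ away from the origin. Proposition 2 therefore covers the dipolar model whenever $A_{\rm dd}>0$ and $|A_{\rm sr}|/A_{\rm dd}$ is small enough. Increasing the coupling takes every $F_K$ with $2\le K\le N-1$ from zero to a value arbitrarily close to one.

The replaced branch can also have a roton minimum at any chosen momentum $2\le K_0<N/2$. Take $U(x)=(x-\pi)^2/2-\alpha K_0^{-2}\cos K_0x$ on $[0,2\pi]$, with $0<\alpha<1$. Then $\omega_{K_0}^2=N(1-\alpha/2)$, while $\omega_K^2=N$ for every other $1\le K\le N/2$.

## IV. Discussion

The conversion found in Ref. [9] extends to any fixed number of yrast states in an almost pure condensate. Extending it to the whole branch of a large system requires strong correlations. In Proposition 2 these are crystalline, and the type-I states are the phonons discussed in Ref. [14]. Our terminology refers to the structure of a state and to its strength in Bragg spectroscopy. It does not refer to the label obtained by following a level from the ideal gas.

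Reference [9] also asks what becomes of the solitonic branch. In the setting of Proposition 1, the level with $K$ quasiparticles of unit momentum, which is the counterpart of the Dicke state, remains in the spectrum at energy $K\epsilon_1$ [10]. For $2\le K\le M$ it lies above the yrast state. We make no claim about solitons at $K\sim N$, since a small $F_K$ is also compatible with a state of many rotons.

The constant $C$ is not explicit, because Lemma 2 below uses compactness. The theorem therefore gives no numerical restriction at $N=10$ or $16$. We have not optimized the powers of $z$. The optimality in (11) is established for $N\gg M$.

## V. Conclusion

The type-II branch of dipolar bosons on a ring can be completely replaced by type-I states for every particle number. For large systems this is impossible at weak coupling, whatever the shape of the potential. Converting the first $M$ yrast states requires kinetic energy of order $M^3$, and this order suffices when $N\gg M$. It remains open whether $T=O(N^3)$ suffices for the entire branch, and whether the factor $G$ in part (b) can be removed.

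## Appendix A: The kinetic energy bound

Throughout, $C$ and $c$ denote positive universal constants, and $M\le N$ is a positive integer. Define

$$\Gamma_M=N+\sum_{q=1}^MS_q,\qquad\Lambda_M=\frac{\Gamma_MT}{NM^2},\qquad D_K^2=\sum_iF_{K,i}\Big(\frac{E_{K,i}-e_K}{E_{K,i}+e_K}\Big)^2 .$$

The number $D_K$ measures how far the strength of mode $K$ lies from the free energy. We use the Fejér kernel

$$\Phi_M(x)=\sum_{|q|<M}\Big(1-\frac{|q|}M\Big)e^{iqx}=\frac{\sin^2(Mx/2)}{M\sin^2(x/2)} .$$

### 1. The cost of shifting many modes

**Lemma 1.** *Let $0<\delta,z\le1$. Among the momenta $M/12<K\le M$:*

*(i) at most $C\delta^{-4}\Lambda_M$ have $D_K>\delta$;*

*(ii) the sum of $s_K$ over those with $F_K\ge z$ and $s_K\ge3/2$ is at most $Cz^{-2}\Lambda_M$.*

*Proof.* We remove atoms in crowded regions from $\rho_K$, integrate by parts, and sum over $K$ with a large-sieve estimate [15].

*Step 1: crowded atoms.* Let

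$$w(x)=\frac1{1+M^2\sin^2(x/2)},\qquad w_{jl}=w(x_j-x_l),\qquad n_j=\sum_lw_{jl}.$$

Then $|w'|\le CMw$, $|w''|\le CM^2w$ and $\Phi_{2M}\le CMw$.

Divide the ring into $2M$ equal arcs, holding $m_a$ atoms. For two points in the same arc, $w\ge1/4$ and $\Phi_M\ge4M/\pi^2$. For arcs whose labels are at cyclic distance $d$, we have $w\le C/(1+d^2)$. Consequently

$$\sum_jn_j\le C\sum_am_a^2\le\frac CM\sum_{j,l}\Phi_M(x_j-x_l)\le\frac CM\sum_{|q|<M}|\rho_q|^2 .$$

The average of the right side is at most $CN\Gamma_M/M$.

Fix $0<\eta<1$ and set $n_*=C_0\Gamma_M/(\eta^2M)$, with $C_0$ to be chosen. The number $N_c$ of atoms with $n_j\ge n_*$ satisfies

$$\langle N_c\rangle\le C\eta^2N/C_0.\tag{A1}$$

Take a fixed smooth function $0\le\chi\le1$ that equals 1 on $[0,1]$ and 0 on $[2,\infty)$. Put $\chi_j=\chi(n_j/n_*)$, and let $t_j$ be the indicator of $n_*\le n_j\le2n_*$. The bounds on $w'$ and $w''$ give

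$$\alpha_{jl}:=\frac{|\partial_l\chi_j|}M+\frac{|\partial_l\partial_j\chi_j|}{M^2}\le Ct_j\Big(\delta_{jl}+\frac{w_{jl}}{n_*}\Big).$$

Hence $\sum_l\alpha_{jl}\le Ct_j$. An arc containing an atom with $n_j\le2n_*$ holds at most $8n_*$ atoms. Summing over arcs therefore gives $\sum_j\alpha_{jl}\le C$. Together these imply

$$\sum_l\Big(\sum_j\alpha_{jl}\Big)^2\le CN_c.\tag{A2}$$

*Step 2: integration by parts.* For a given $K$, define three symmetric functions of momentum $K$,

$$u=\sum_j\chi_je^{iKx_j},\qquad v=\sum_j(\partial_j\chi_j)e^{iKx_j},\qquad B_K=\sum_j\chi_jb_je^{iKx_j},$$

and the vector fields $Y=(\chi_je^{iKx_j})_{j=1}^N$ and $R=\sum_je^{iKx_j}\nabla\chi_j$. Then $\nabla u=iKY+R$ and $\operatorname{div}Y=iKu+v$.

By (A2) and $M/12<K\le M$,

$$|\nabla(\rho_K-u)|^2+K^{-2}|\nabla v|^2+|R|^2\le CK^2N_c .$$

In view of (A1), a large universal $C_0$ ensures

$$\|\nabla(\rho_K-u)\|+K^{-1}\|\nabla v\|+\|R\|\le\eta K\sqrt N.\tag{A3}$$

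Write $f=f_{K,i}$ and $E=E_{K,i}$. We have $2E(f,u)=(\nabla f,\nabla u)$ and $(\nabla f,Y)=-(f,\,iKu+v+2B_K)$. Combining them,

$$2(E-e_K)(f,u)=-2iK(f,B_K)-iK(f,v)+(\nabla f,R).\tag{A4}$$

The fields $\xi_i=\nabla f_{K,i}/\sqrt{2E_{K,i}}$ are orthonormal. They satisfy $(\xi_i,\nabla\phi)=\sqrt{2E}\,(f,\phi)$ for any $\phi$, and $|(\xi_i,\nabla\rho_K)|=K\sqrt{NF_{K,i}}$. Multiplying (A4) by $\sqrt{2E}/[2(E+e_K)K\sqrt N]$ gives

$$\sqrt{F_{K,i}}\;\frac{|E-e_K|}{E+e_K}\le\frac{2\sqrt{Ee_K}}{E+e_K}\,\frac{|(f,B_K)|}{K\sqrt N}+r_i,\tag{A5}$$

where

$$K\sqrt N\,r_i=|(\xi_i,\nabla(\rho_K-u))|+K^{-1}|(\xi_i,\nabla v)|+|(\xi_i,R)| .$$

Bessel's inequality and (A3) give $\sum_ir_i^2\le\eta^2$. Put $\beta_K=\|B_K\|/(K\sqrt N)$. Taking the $\ell^2$ norm of (A5), and separately its $i=0$ component, we obtain

$$D_K\le\beta_K+\eta,\qquad\sqrt{F_K}\;\frac{|s_K-1|}{s_K+1}\le\frac{2\beta_K}{\sqrt{s_K}}+\eta.\tag{A6}$$

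*Step 3: summation over $K$.* In every configuration,

$$\sum_{K=1}^M|B_K|^2\le2\sum_{j,l}\chi_j|b_j|\,\chi_l|b_l|\,\Phi_{2M}(x_j-x_l)\le CM\sum_j\chi_j^2b_j^2n_j\le CMn_*|b|^2 .$$

Averaging gives $\sum_{M/12<K\le M}\beta_K^2\le C\Lambda_M/\eta^2$.

For (i), choose $\eta=\delta/2$. Each momentum counted then has $\beta_K\ge\delta/2$. For (ii), choose $\eta=\sqrt z/10$. Each momentum counted then has $\beta_K^2\ge zs_K/400$. Both claims follow. ∎

### 2. Two unshifted modes produce a low level

The next proof uses a known idea: approximate eigenfunctions with gradients of nearly constant length are nearly Gaussian [16,17].

**Lemma 2.** *There is a universal $0<\delta_0\le1$ with the following property. Let $j<k\le2j$. Suppose that $D_j,D_k\le\delta_0$, and that $S_q\le\delta_0N$ for $q=k-j,\ k+j,\ 2j,\ 2k$. Then $s_{j+k}\ge3/2$.*

*Proof.* Otherwise there is a sequence of systems and pairs $(j,k)$ that satisfy the hypotheses with $\delta\to0$ in place of $\delta_0$, but have $s_{j+k}<3/2$. Passing to a subsequence, let $j/k\to t\in[1/2,1]$.

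For $m=j,k$, let $\phi_m$ be the spectral projection of $\rho_m/\sqrt N$ onto the energies with $|E-e_m|\le\sqrt\delta\,(E+e_m)$. By Chebyshev's inequality, the omitted oscillator strength is at most $\delta$. Therefore

$$\|\nabla(\phi_m-\rho_m/\sqrt N)\|^2\le\delta m^2,\qquad\|\phi_m\|\to1,\qquad\|(\mathcal L-e_m)\phi_m\|=o(k^2).$$

For $m,m'\in\{\pm j,\pm k\}$ we have $\nabla\rho_m\cdot\nabla\rho_{m'}=-mm'\rho_{m+m'}$. By hypothesis, $\langle|\rho_{m+m'}|\rangle\le\sqrt\delta\,N$ unless $m+m'=0$.

Set $y=(\operatorname{Re}\phi_j,\operatorname{Im}\phi_j,\operatorname{Re}\phi_k,\operatorname{Im}\phi_k)$ and $\gamma=(t^2,t^2,1,1)$. The preceding estimates give

$$\big\langle\big|k^{-2}\nabla y_a\cdot\nabla y_{a'}-\tfrac12\gamma_a\delta_{aa'}\big|\big\rangle\to0,\qquad\big\|k^{-2}\mathcal Ly_a-\tfrac12\gamma_ay_a\big\|\to0.\tag{A7}$$

The second moments of $y$ are bounded. Along a subsequence its law thus converges weakly to a probability measure $\nu$, and the averages of $y_ae^{ip\cdot y}$ converge as well. By (3),

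$$\langle e^{ip\cdot y}\mathcal L(p\cdot y)\rangle=\tfrac i2\langle e^{ip\cdot y}|\nabla(p\cdot y)|^2\rangle .$$

Using (A7), the characteristic function of $\nu$ satisfies

$$\sum_a\gamma_a\big(p_a\partial_a\hat\nu+\tfrac12p_a^2\hat\nu\big)=0 .$$

So $\hat\nu(p)e^{|p|^2/4}$ is constant along the curves $\tau\mapsto(e^{-\gamma_a\tau}p_a)_a$, all of which approach the origin. It equals one, and $d\nu=\pi^{-2}e^{-|y|^2}d^4y$.

Now insert into (4) the function

$$P(y)=(y_1+iy_2)(y_3+iy_4)\,\chi(|y|^2/\ell),$$

which has momentum $j+k$. For fixed $\ell$, both $P$ and its derivatives are bounded and continuous. Hence (A7) gives

$$\limsup\frac{E_{j+k}}{k^2}\le\frac{\sum_a\gamma_a\int|\partial_aP|^2d\nu}{4\int|P|^2d\nu}.$$

As $\ell\to\infty$, the right side tends to $(1+t^2)/2$. Thus

$$\limsup\frac1{s_{j+k}}\le\frac{1+t^2}{(1+t)^2}\le\frac59<\frac23,$$

which is a contradiction. ∎

### 3. Softening propagates to higher momenta

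**Lemma 3.** *If $F_K\ge z$ for all $1\le K\le M/4$, then*

$$\sum_{K\le M/4}s_K\le Cz^{-5}\sum_{M/2<m\le M}s_m .$$

*Proof.* For $K\le M/4$, put $a_K=|\rho_K|^2/(Ns_K)$. By (6), $\langle a_K\rangle\ge z$. Inserting $f=|\rho_K|\rho_K$ into (4), with $|\nabla f|\le2K\sqrt N|\rho_K|$, gives $\langle a_K^2\rangle\le4\langle a_K\rangle$. By the Paley–Zygmund inequality, the event $\Omega_K=\{a_K\ge z/2\}$ has ground-state probability

$$\mathbb P(\Omega_K)\ge\frac{\langle a_K\rangle^2}{4\langle a_K^2\rangle}\ge\frac z{16}=:p .$$

Fix $t>0$ such that $\mathcal A=\{K\le M/4:s_K\ge t\}$ is nonempty. The Cauchy–Schwarz inequality gives

$$\sum_{J,K\in\mathcal A}\mathbb P(\Omega_J\cap\Omega_K)\ge p^2|\mathcal A|^2 .$$

Hence there is a $J\in\mathcal A$ for which at least $p^2|\mathcal A|/2$ elements $K\in\mathcal A$ satisfy $\mathbb P(\Omega_J\cap\Omega_K)\ge p^2/2$.

Let $n=\lfloor M/J\rfloor$, $r_t=\sqrt{zNt/2}$ and $\Pi(\zeta)=\zeta/\max(r_t,|\zeta|)$. The map $\Pi$ is bounded by one and has Lipschitz constant $1/r_t$. For each of the selected $K$, consider

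$$f=\Pi(\rho_J)^n\;\overline{\Pi(\rho_K)} .$$

Its momentum $m=nJ-K$ lies in $(M/2,M]$, and different $K$ give different $m$. We have $|f|=1$ on $\Omega_J\cap\Omega_K$, and $|\nabla f|\le2M\sqrt N/r_t$ everywhere. Equation (4) yields $E_m\le8M^2/(zp^2t)$, so $s_m\ge zp^2t/64$.

We have shown that, for every $t>0$,

$$\#\{K\le M/4:s_K\ge t\}\le\frac2{p^2}\,\#\{M/2<m\le M:s_m\ge zp^2t/64\}.$$

Integrating over $t$ proves the lemma with the constant $128/(zp^4)$. ∎

### 4. Proof of the theorem

By enlarging $C$, we may assume $N\ge2/\delta_0$.

We first locate the momenta at which $S_q$ can be macroscopic, using an uncertainty relation of the kind studied in Ref. [4]. We have

$$\mathcal L\rho_q=e_q\rho_q-iq\sum_jb_je^{iqx_j},\qquad(\rho_q,\mathcal L\rho_q)=Ne_q .$$

The Cauchy–Schwarz inequality gives $Ne_q|S_q-1|\le q\sqrt{NS_q}\sqrt{2NT}$, that is,

$$T\ge\frac{q^2(S_q-1)^2}{8S_q}.$$

If $q\le2N$ and $S_q>\delta_0N\ge2$, this implies $T\ge\delta_0q^3/64$. Setting $Q=\lceil(64T/\delta_0)^{1/3}\rceil$, we conclude that

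$$S_q\le\delta_0N\qquad\text{for }Q<q\le2N.\tag{A8}$$

Let $12(Q+2)\le M\le N$ and $M/4<K\le M$. Choose $d\in\{Q+1,Q+2\}$ with the parity of $K$, and put $j=(K-d)/2$ and $k=(K+d)/2$. Then $M/12<j<k\le\min(2j,M)$, and (A8) applies to $k-j$, $k+j$, $2j$ and $2k$.

By Lemma 2, $s_K<3/2$ is possible only if $D_j>\delta_0$ or $D_k>\delta_0$. Each integer serves as $j$ or $k$ for at most four values of $K$. Lemma 1(i) therefore allows at most $C\Lambda_M$ such $K$. Lemma 1(ii) controls the others, and we obtain

$$\sum_{\substack{M/4<K\le M\\F_K\ge z}}\max(1,s_K)\le\frac{C\,\Gamma_MT}{z^2NM^2}.\tag{A9}$$

*Part (a).* If $M<12(Q+2)$, then (8) already holds. Otherwise let $\sigma$ be the left side of (A9). Every momentum in the window contributes, so $\sigma\ge3M/4$. Equation (6) and Lemma 3 give $\Gamma_M\le N+Cz^{-5}\sigma$. Dividing (A9) by $\sigma$,

$$1\le\frac{CT}{z^7M^2}\Big(\frac1\sigma+\frac1N\Big)\le\frac{CT}{z^7M^3}.$$

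*Part (b).* We have $S_q=1+(N-1)g_q$, where $g_q$ are the Fourier coefficients of $g$. Fejér means of $g$ are at most $G$, so

$$\sum_{q=1}^NS_q\le\sum_{0<|q|<2N}\Big(1-\frac{|q|}{2N}\Big)S_q\le2N+N(G-1).$$

Hence $\Gamma_M\le3NG$.

Put $M_*=\max\{12(Q+2),\,(GT/z^2)^{1/3}\}$. Apply (A9) to $M_0=N$, $M_{i+1}=\lfloor M_i/4\rfloor$, as long as $M_i\ge M_*$. These windows cover all but at most $M_*$ momenta. Summing the geometric series, the number of momenta with $F_K\ge z$ is at most

$$M_*+\frac{CGT}{z^2M_*^2}\le CM_*\le C(1+z^{-2}GT)^{1/3}.\qquad∎$$

## Appendix B: The limit $N\to\infty$

We use Theorem 1 of Ref. [10], together with the assignment of momenta stated there; see also Theorem 1.1 of Ref. [11]. Let $U$ be bounded, even and nonnegative, with $U_k\ge0$. In our units, the ground-state energy satisfies

$$E_{\rm gs}-\tfrac12NU_0\to-\sum_{k\ge1}(e_k+U_k-\epsilon_k).\tag{B1}$$

Moreover, each $E_{K,i}$ converges to the corresponding member of the ordered list of sums $\sum_a\epsilon_{k_a}$ with $k_a\ne0$ and $\sum_ak_a=K$, counted with bosonic multiplicity. The condition $U\ge0$ is no restriction, since adding a constant changes no eigenstate.

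*Proof of Proposition 1.* Consider a decomposition of $K\le M$ into at least two parts. If some $|k_a|\ge K$, its energy exceeds $\epsilon_K$ by monotonicity. Otherwise

$$\sum_a\epsilon_{k_a}>\frac{\epsilon_K}K\sum_a|k_a|\ge\epsilon_K .$$

Only finitely many sums lie below any given bound. Hence $E_K\to\epsilon_K$ and $\lim E_{K,1}>\epsilon_K$.

The left side of (B1) is concave in the potential. Derivatives of convergent concave functions converge wherever the limit is differentiable. Varying $U_K=U_{-K}>0$ and using the Hellmann–Feynman theorem gives

$$\frac N{N-1}(S_K-1)\to\frac{e_K}{\epsilon_K}-1 .$$

Thus $S_K/s_K\to1$, and (6) gives $F_K\to1$.

Similarly, replace $U$ by $\lambda U$ and use $T=E_{\rm gs}-\partial_\lambda E_{\rm gs}$ at $\lambda=1$. This gives

$$T\to\sum_{k\ge1}\Big(\epsilon_k-e_k-\frac{e_kU_k}{\epsilon_k}\Big),$$

which equals the sum in (10) because $2e_kU_k=\epsilon_k^2-e_k^2$. ∎

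## Appendix C: The strong coupling limit

*Proof of Proposition 2.* Order the atoms as $x_1\le\dots\le x_N\le x_1+2\pi$. Write $x_j=X+\theta_j+u_j$ with $\sum_ju_j=0$, and extend $u_j$ periodically in $j$. The vector $u$ ranges over a compact simplex.

A bosonic state of momentum $K$ has the form $e^{iKX}\psi(u)$. Here $\psi$ obeys Neumann conditions and acquires the factor $e^{-2\pi iK/N}$ under the shift $u_j\mapsto u_{j+1}$. The Hamiltonian becomes $K^2/2N-\frac12\Delta_u+\lambda\mathcal U(u)$, with

$$\mathcal U(u)=\frac12\sum_{j=1}^N\sum_{m=1}^{N-1}U(\theta_m+u_{j+m}-u_j).$$

Jensen's inequality, applied for each $m$, shows that $u=0$ is the unique minimum. In terms of $\hat u_k=N^{-1/2}\sum_ju_je^{ik\theta_j}$,

$$\mathcal U(u)-\mathcal U(0)=\frac12\sum_{k=1}^{N-1}\omega_k^2|\hat u_k|^2+O(|u|^3).$$

All $\omega_k$ are positive. By compactness, $\mathcal U(u)-\mathcal U(0)$ is bounded below by a positive multiple of $|u|^2$ on the whole simplex.

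We apply the standard localization argument for the harmonic approximation [18], with a radial partition of unity at $|u|\sim\lambda^{-1/5}$. This partition commutes with the shift. The localization error and the cubic remainder are both $O(\lambda^{2/5})$. In the outer region the potential exceeds its minimum by at least a constant times $\lambda^{3/5}\gg\sqrt\lambda$.

By the min–max principle in each symmetry class, the numbers $E_{K,i}/\sqrt\lambda$ converge to the ordered sums $\sum_a\omega_{k_a}$ with $1\le k_a\le N-1$ and $\sum_ak_a\equiv K\pmod N$. The cut-off oscillator Gaussian has the ground-state energy up to $O(\lambda^{2/5})$, while the gap in its symmetry class is of order $\sqrt\lambda$. In the variable $\lambda^{1/4}u$, the true ground state therefore converges in norm to this Gaussian.

Next, write

$$\omega_k^2=\tfrac12\sum_mU''(\theta_m)\,|1-e^{ik\theta_m}|^2 .$$

We have $|1-e^{i(k+k')\theta}|\le|1-e^{ik\theta}|+|1-e^{ik'\theta}|$, with strict inequality at $\theta=\theta_1$ when $k,k'\not\equiv0\pmod N$. Minkowski's inequality gives $\omega_{k+k'}<\omega_k+\omega_{k'}$. By induction, a single phonon lies strictly below every multiphonon state in its class. Hence $E_K/\sqrt\lambda\to\omega_K$ and $\lim E_{K,1}/E_K>1$.

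Finally, for $1\le K\le N-1$,

$$\rho_K=e^{iKX}\big(iK\sqrt N\,\hat u_K+O(|u|^2)\big).$$

Convergence of the ground state and Fatou's lemma give

$$\liminf\sqrt\lambda\,S_K\ge\frac{K^2}{2\omega_K}=\lim\sqrt\lambda\,s_K .$$

Equation (6) now implies $F_K\to1$. ∎

## References

[1] L. D. Landau, J. Phys. USSR **11**, 91 (1947).

[2] R. P. Feynman, Phys. Rev. **94**, 262 (1954).

[3] L. P. Pitaevskii, Sov. Phys. JETP **9**, 830 (1959).

[4] L. Pitaevskii and S. Stringari, J. Low Temp. Phys. **85**, 377 (1991).

[5] J. Boronat, J. Casulleras, F. Dalfovo, S. Moroni, and S. Stringari, Phys. Rev. B **52**, 1236 (1995).

[6] L. Santos, G. V. Shlyapnikov, and M. Lewenstein, Phys. Rev. Lett. **90**, 250403 (2003).

[7] L. Chomaz *et al.*, Nat. Phys. **14**, 442 (2018).

[8] E. H. Lieb, Phys. Rev. **130**, 1616 (1963).

[9] R. Ołdziejewski, W. Górecki, K. Pawłowski, and K. Rzążewski, *Roton in a few-body dipolar system*, arXiv:1801.06586.

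[10] R. Seiringer, *The excitation spectrum for weakly interacting bosons*, Commun. Math. Phys. **306**, 565 (2011); arXiv:1008.5349.

[11] J. Dereziński and M. Napiórkowski, *Excitation spectrum of interacting bosons in the mean-field infinite-volume limit*, arXiv:1305.3641.

[12] H. D. Cornean, J. Dereziński, and P. Ziń, J. Math. Phys. **50**, 062103 (2009).

[13] S. De Palo, E. Orignac, R. Citro, and M. L. Chiofalo, Phys. Rev. B **77**, 212101 (2008).

[14] M. Pustilnik and K. A. Matveev, *Solitons in a one-dimensional Wigner crystal*, arXiv:1409.6721.

[15] H. L. Montgomery, Bull. Amer. Math. Soc. **84**, 547 (1978).

[16] E. Meckes, *On the approximate normality of eigenfunctions of the Laplacian*, arXiv:0705.1342; *On Stein's method for multivariate normal approximation*, arXiv:0902.0333.

[17] M. Ledoux, *Chaos of a Markov operator and the fourth moment condition*, arXiv:1210.7587.

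[18] B. Simon, Ann. Inst. H. Poincaré A **38**, 295 (1983).
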